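\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IQ}{{\mathbb Q}}

\newcommand{\kn}{{\cal N}}
\newcommand{\kt}{{\cal T}}
\newcommand{\kx}{{\cal X}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\NS}{{\rm NS}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\centerline{\Large\bf Rigid currents almost never have gaps}}

\bigskip

\bigskip

\bigskip

A general isotropic nef class on a K3 surface, or on a compact hyperk\"ahler
manifold with $b_2\geq7$, is rigid: it contains exactly one closed positive
current \cite{SSV}, see also \cite{Cantat,FO}. The support of a rigid current
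need not be the whole manifold. On K3 surfaces, gaps arise from McMullen's
Siegel discs \cite{McMullen}, from the projective examples of Filip and Tosatti
\cite{FTgaps}, and from the recent Herman rings of Cao \cite{Cao}. As far as we
know, it has remained open whether gaps are the rule or the exception. We show
that the classes with gaps have Lebesgue measure zero. This holds in the twistor
family of every hyperk\"ahler metric with $b_2\geq5$ (Thm.\ \ref{main}), and also
on the boundary of the ample cone of a class of projective manifolds that
includes the very general Wehler surface (Thm.\ \ref{proj}). The tools are the
Torelli theorem, ergodicity and the existence of Lagrangian fibrations.

The result tells us where the holomorphic spheres and the special Lagrangian tori
of a Ricci-flat K3 surface lie. Filip \cite{Filip} counted the tori and found the
distribution of their directions on the twistor sphere. We prove that nearly all
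of these cycles are $\varepsilon$-dense in the surface itself and that their area
measures have a limit on average (Thm.\ \ref{equi}). In contrast to translation
surfaces \cite{Dozier}, this limit need not be the Riemannian volume.

\bigskip

\bigskip

{\centerline{\bf Full support for almost all isotropic classes}}
{\centerline{\bf and the distribution of minimal surfaces in a K3 surface}}

\bigskip

\noindent
{\bf 1.} Let $g$ be a metric with holonomy ${\rm Sp}(n)$ on a compact manifold
$M$ of real dimension $4n$ with $b_2(M)\geq5$. Put $\Lambda=H^2(M,\IZ)$ and scale
the Beauville-Bogomolov form $q$ so that $\int_M\alpha^{2n}=q(\alpha)^n$. The
parallel two-forms span a positive three-space $P\subset\Lambda_\IR$, and
$N=P^\perp$ is negative definite. We write $\gamma=\gamma^++\gamma^-$ accordingly
and set $|\gamma^\pm|^2=\pm q(\gamma^\pm)$. After scaling $g$, each point $u$ of
the unit sphere $S(P)$ is the class of the K\"ahler form $\omega_u$ of a complex
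manifold $X_u=(M,I_u)$ in the twistor family.

A class $\gamma$ with $\gamma^+\ne0$ is of type $(1,1)$ and of positive degree on
exactly one $X_u$, namely for $u=\gamma^+/|\gamma^+|$. Let $\kt(\gamma)$ be the
set of closed positive $(1,1)$-currents on this $X_u$ in the class $\gamma$. The
trace measure $\|T\|=T\wedge\omega_u^{2n-1}$ of $T\in\kt(\gamma)$ has mass
$|\gamma^+|$. The isotropic rays in $\Lambda_\IR$ are parametrized by
$$\kn=\{u+v~|~u\in S(P),~v\in S(N)\},$$
on which we take the product $\lambda$ of the two round probability measures.
We shall often use the following fact.

\bigskip

(A) {\it Suppose that K\"ahler structures $(I_j,\omega_j)$ on $M$ converge
smoothly to $(I,\omega)$ and that $T_j$ are closed positive $(1,1)$-currents for
$I_j$ whose classes converge. Then a subsequence converges weakly, together with
its trace measures, to a closed positive $(1,1)$-current for $I$ in the limit
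class. If all $T_j$ vanish on an open set, so does the limit.}

\bigskip

Indeed, the masses are computed in cohomology and hence bounded, and all the
properties in question are preserved under weak limits. This passage from nearby
complex structures to a given one is taken from Huybrechts
\cite[Prop.\ 1]{Huy}.

By a {\it pair} $(X,\alpha)$ we mean a compact hyperk\"ahler manifold with a
K\"ahler class satisfying $q(\alpha)=1$. If $\omega$ is the Ricci-flat form in
$\alpha$, then $\vol_X=\omega^{2n}$ is a probability measure that depends on $X$
only. Let $(X',\alpha')$ be a pair, let $\kx\to{\rm Def}(X')$ be the Kuranishi
family, and identify its fibres with $X'$ by a smooth trivialization. We write
$$(X,\alpha_j)\longrightarrow(X',\alpha')$$
if there are isomorphisms $\varphi_j:X\to\kx_{s_j}$ with $s_j\to0$ and
$\varphi_{j*}\alpha_j\to\alpha'$. Let $\omega_j$ be the Ricci-flat form on $X$ in
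$\alpha_j$. By the implicit function theorem and uniqueness, the forms
$\varphi_{j*}\omega_j$ converge smoothly to the Ricci-flat form in $\alpha'$. In
particular, the Green functions of the $\omega_j$ with mean value zero are
uniformly bounded from below, and therefore uniformly bounded in $L^1$. Green's
formula gives:

\bigskip

(B) {\it If $(X,\alpha_j)\to(X',\alpha')$, there is a constant $C$ independent of
$j$ with the following property. Let $T,T'$ be closed positive currents on $X$ in
the same class $\gamma$ and write $T'-T=dd^c\psi$ with $\int\psi\,\vol_X=0$. Then
$\int|\psi|\,\vol_X\leq Cq(\gamma,\alpha_j)$. If $T'=\omega_j$, then moreover
$\psi\geq-C$.}

\bigskip

\bigskip

\noindent
{\bf 2.} We need the Torelli theorem in the following form
\cite{VerTor}, \cite[Thm.\ 1.3]{Markman}. The monodromy group has finite index in
${\rm O}(\Lambda)$, and a parallel transport operator that preserves the Hodge
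structures and takes some K\"ahler class to a K\"ahler class is induced by an
isomorphism. We also need that the K\"ahler cone of a hyperk\"ahler manifold
without rational curves is the whole positive cone \cite{Boucksom}.

To $\theta=u+v\in\kn$ we attach the geodesic ray
\begin{equation}\label{ray}
\alpha_t=\cosh(t)\,u+\sinh(t)\,v=\sinh(t)\,\theta+e^{-t}u,\qquad t\geq0,
\end{equation}
in the positive cone of $X_u$. Note that $q(\alpha_t)=1$ and
$q(\theta,\alpha_t)=e^{-t}$. We call $\theta$ {\it typical} if $X_u$ contains no
curves and if for every pair $(X',\alpha')$ with $X'$ a deformation of $X_u$
there are $t_j\to\infty$ with $(X_u,\alpha_{t_j})\to(X',\alpha')$.

\begin{proposition}\label{typ}---
For every metric $g$, $\lambda$-almost every $\theta\in\kn$ is typical. If
$\theta$ is typical, then $\kt(\theta)$ consists of a single current $T_\theta$.
\end{proposition}

\prf The class of a curve in $X_u$, viewed in $\Lambda_\IQ$ by means of $q$,
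projects to a positive multiple of $u$. So only countably many $X_u$ contain
curves.

Let $G$ be the identity component of ${\rm O}(\Lambda_\IR)$, a simple Lie group.
The monodromy operators in $G$ form a lattice $\Gamma$. Fix $u_0+v_0\in\kn$ and
let $a_t\in G$ act by $e^{\pm t}$ on $u_0\pm v_0$ and trivially on
$\langle u_0,v_0\rangle^\perp$. Let $D$ be the set of all $h\in G$ such that
$\Gamma ha_t$ accumulates at every point of $\Gamma\backslash G$ as
$t\to+\infty$. By Moore's theorem \cite{Moore} the flow $a_t$ is ergodic, so $D$
has full measure. Let $Q\subset G$ be the stabilizer of the line $\IR(u_0+v_0)$.
For $p\in Q$ the elements $a_{-t}pa_t$ converge as $t\to+\infty$. Since
$hpa_t=ha_t(a_{-t}pa_t)$, we have $DQ=D$. Thus $D$ is the preimage of a set of
full measure in the space $G/Q$ of isotropic lines. Consequently, almost every
$\theta=u+v$ is of the form $k(u_0+v_0)$ with
$k\in D\cap({\rm SO}(P)\times{\rm SO}(N))$.

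Take such a $\theta$ for which $X_u$ has no curves. A pair determines an oriented
positive plane, its period, and a unit vector orthogonal to that plane. The
element $ka_t$ takes the data of $(X_{u_0},u_0)$ to those of $(X_u,\alpha_t)$.
Given $(X',\alpha')$, identify $H^2(X',\IZ)$ with $\Lambda$ by parallel
transport. Its data are then the image of those of $(X_{u_0},u_0)$ under some
$h'\in G$. Choose $\gamma_j\in\Gamma$ and $t_j\to\infty$ with
$\gamma_jka_{t_j}\to h'$. By local Torelli, $\gamma_j$ takes the period of $X_u$
to that of a fibre $\kx_{s_j}$ with $s_j\to0$. The $(1,1)$-classes
$\gamma_j\alpha_{t_j}$ tend to $\alpha'$ and are therefore K\"ahler for large
$j$. The Torelli theorem now provides the isomorphisms $\varphi_j$.

If $\theta$ is typical, then it is the limit of the K\"ahler classes
$2e^{-t}\alpha_t$, so $\kt(\theta)\ne\emptyset$ by (A). By (B), the normalized
potential of the difference of two elements of $\kt(\theta)$ has $L^1$-norm at
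most $Ce^{-t_j}$ for all $j$. Hence it is zero.\qed

\bigskip

The last step is the argument of Sibony, Soldatenkov and Verbitsky \cite{SSV}.
The use of ergodicity in this context goes back to \cite{VerErg}.

\bigskip

\bigskip

\noindent
{\bf 3.} In general the maps $\varphi_j$ may stretch an open set into a very thin
one, so that nothing of it is visible on $X'$. This does not happen inside a gap.
For the iterates of a surface automorphism, this is the known relation between
Green currents and the Fatou set, cf.\ \cite{Moncet}.

\begin{proposition}\label{dist}---
Suppose that $(X,\alpha_j)\to(X',\alpha')$. Let $\omega$ be a K\"ahler form on
$X$ and let $U\subset X$ be a non-empty open set. Assume that $\alpha_j$ contains
a closed positive current $S_j$ with $S_j|_U=c_j\omega|_U$, where
$0\leq c_j\leq1$. Then:

{\rm i)} The measures $\omega_j^k\wedge\omega^{2n-k}$, $0\leq k\leq2n$, have
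uniformly bounded mass on each compact subset of $U$.

{\rm ii)} Along a subsequence, all $\varphi_j(U)$ contain one and the same
non-empty open set $U'\subset X'$.
\end{proposition}

\prf We may assume that $U$ is a coordinate ball on which $\omega=dd^c\rho$ with
$\rho$ bounded. Write $\omega_j-S_j=dd^c\psi_j$ as in (B). Then
$\omega_j=dd^c(\psi_j+c_j\rho)$ on $U$. By (B), the plurisubharmonic functions
$\psi_j+c_j\rho$ are uniformly bounded from below and bounded in $L^1$. By the
mean value inequality they are also locally uniformly bounded from above. The
Chern-Levine-Nirenberg inequalities give i).

Let $V$ be a relatively compact ball in $U$. The forms $\varphi_{j*}\omega_j$ are
uniformly comparable to the restrictions of a fixed hermitian metric on $\kx$. So
i) bounds the volumes of the graphs of $\varphi_j|_V$ in $V\times\kx$. By
Bishop's theorem \cite{Bishop}, a subsequence of the graphs converges to an
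effective analytic cycle of dimension $2n$ in $V\times X'$, both as currents and
locally in the Hausdorff sense. This cycle is proper and of degree one over $V$.
Hence exactly one of its components dominates $V$, and it does so
bimeromorphically. Over a suitable smaller ball $V'\subset V$ the whole cycle is
therefore the graph of a holomorphic map $\varphi:V'\to X'$.

Hausdorff convergence shows that $\varphi_j\to\varphi$ locally uniformly on $V'$,
and thus with all derivatives. Since the $\varphi_j$ preserve the volume forms,
so does $\varphi$. In particular, $\varphi$ is a local diffeomorphism. For
$x\in V'$, the sets $\varphi_j(V')$ then contain a fixed neighbourhood of
$\varphi(x)$ for all large $j$.\qed

\bigskip

By a {\it shear} of a projective hyperk\"ahler manifold we mean an automorphism
of infinite order that acts by translations on the smooth fibres of a Lagrangian
fibration.

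\begin{corollary}\label{shear}---
Let $(X',\alpha')$ be a pair, $\tau$ a shear of $X'$ and $U'\subset X'$ a
non-empty open set. Then for some $j$ the class $\tau^{j*}\alpha'$ contains no
closed positive current that vanishes on $U'$.
\end{corollary}

\prf Suppose the contrary. We have $(X',\tau^{j*}\alpha')\to(X',\alpha')$ with
$\varphi_j=\tau^j$. By Prop.\ \ref{dist} i) with $k=1$, the integrals of
$\|D\tau^j\|^2$ over any compact subset of $U'$ are bounded.

Let $B^\circ$ be the connected open part of the base over which the base and the
fibration are smooth. The translation vectors of $\tau$ form a real analytic
section $b$ of the flat torus bundle with fibres $H_1(F_z,\IR/\IZ)$,
$z\in B^\circ$. In local real analytic trivializations of the fibration one has
$\tau^j(z,x)=(z,x+jb(z))$. The bound forces $db=0$ on an open set, and hence on
all of $B^\circ$. So $b(z)$ is fixed by the monodromy. Since $b_1(X')=0$,
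Deligne's invariant cycle theorem shows that the monodromy has no non-zero
invariants in $H^1(F_z,\IQ)$, which a polarization identifies with
$H_1(F_z,\IQ)$. Its fixed points in the torus thus form a finite group. Hence
$\tau$ has finite order, a contradiction.\qed

\bigskip

To find shears we quote two results. The first is the SYZ theorem: a non-zero
nef isotropic class in $\NS(X)$ defines a Lagrangian fibration. This is classical
for K3 surfaces and is proved in general in the recent preprints
\cite[Thm.\ 1.2]{EM} and \cite{OAI}. The second is due to Amerik and Verbitsky
\cite{AVpar}, building on work of Lo Bianco: if an automorphism of a projective
hyperk\"ahler manifold preserves a Lagrangian fibration and acts on $H^2$ by a
non-trivial unipotent map, then a power of it is a shear.

\bigskip

(C) {\it Every compact hyperk\"ahler manifold with $b_2\geq5$ has a projective
deformation that admits a shear.}

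\bigskip

We use the method by which Amerik and Verbitsky construct automorphisms. The
walls of the K\"ahler cone inside the positive cone are orthogonal to primitive
integral $(1,1)$-classes $z$ with $-c\leq q(z)<0$, where $c$ depends only on the
deformation type \cite{AVrat,AVbd}. By Meyer's theorem there is a primitive
isotropic $f\in\Lambda$. The lattice $f^\perp/\IZ f$ has signature $(2,b_2-4)$.
So we can choose $e\in f^\perp$, primitive modulo $f$, with $q(e)<-c$. The
surjectivity of the period map, applied to a very general period orthogonal to
$e$ and $f$, yields a deformation $X''$ with $\NS(X'')=\IZ e+\IZ f$. It has no
walls, so one of $\pm f$ is nef and defines a Lagrangian fibration.

The Eichler transvection attached to $f$ and $e$ is a non-trivial unipotent
isometry that fixes $\langle e,f\rangle^\perp$ pointwise. By the Torelli theorem
a power of it comes from an automorphism of $X''$. This automorphism extends over
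the locus in ${\rm Def}(X'')$ where $e$ and $f$ stay of type $(1,1)$, because it
fixes that locus pointwise. The fibration extends as well \cite{Matsushita}. Let
$\sigma$ be the period of $X''$ and let $h$ be a rational class close to a
K\"ahler class. Then $\sigma-\frac{q(\sigma,h)}{q(f,h)}f$ is a nearby period in
this locus and is orthogonal to $h$. The corresponding manifold is projective by
the criterion \cite[Thm.\ 2]{Huy}, and (C) follows.

\bigskip

\bigskip

\noindent
{\bf 4.} We now magnify the set of classes with a given gap at a point of
density. Let $(X,u)$ be a pair and let $W\subset H^{1,1}(X,\IR)$ be a subspace of
dimension at least three that contains $u$. Assume that all classes in the
positive cone of $W$ are K\"ahler. Let $S$ be the unit sphere in
$u^\perp\cap W$. For a non-empty open set $U\subset X$ put
$$Z(U)=\{v\in S~|~u+v\mbox{ contains a closed positive current vanishing on }U\}.$$
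This set is closed by (A).

\begin{proposition}\label{zoom}---
Let $v\in Z(U)$ be a Lebesgue density point of $Z(U)$, define $\alpha_t$ by
{\rm (\ref{ray})}, and suppose that $(X,\alpha_{t_j})\to(X',\alpha')$ with
$t_j\to\infty$. Then, along a subsequence, $\varphi_{j*}W$ converges to a
subspace $W'\subset H^{1,1}(X',\IR)$ containing $\alpha'$, and there is a
non-empty open set $U'\subset X'$ such that every class in the positive cone of
$W'$ contains a closed positive current vanishing on $U'$.
\end{proposition}

\prf Let $T$ be a closed positive current in $u+v$ that vanishes on $U$ and let
$\omega$ be a K\"ahler form in $u$. By (\ref{ray}), Prop.\ \ref{dist} applies to
$S_j=\sinh(t_j)T+e^{-t_j}\omega$. So we may assume that
$U'\subset\varphi_j(U)$ for a fixed non-empty open set $U'$ and all $j$.

Let $a_t$ be the isometry of $W$ that acts by $e^{\pm t}$ on $u\pm v$ and
trivially on their orthogonal complement. It acts on $S$, viewed as the set of
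isotropic rays on the boundary of the positive cone. In the stereographic
coordinate centred at $v$ this action is multiplication by $e^{-t}$. As $v$ is a
density point, the measure of the complement of $a_t^{-1}Z(U)$ in $S$ tends to
zero.

The isometric embeddings $\iota_j=\varphi_{j*}\circ a_{t_j}$ of $W$ into
$H^{1,1}(\kx_{s_j},\IR)$ satisfy $\iota_j(u)\to\alpha'$. They are therefore
bounded, and we may assume that they converge to an isometry $\iota$ of $W$ onto
a subspace $W'\subset H^{1,1}(X',\IR)$. Given $w\in S$, choose
$w_j\in a_{t_j}^{-1}Z(U)$ with $w_j\to w$. The class $a_{t_j}(u+w_j)$ contains a
closed positive current that vanishes on $U$. Its image under $\varphi_j$ lies in
$\iota_j(u+w_j)$ and vanishes on $U'$. By (A), the class $\iota(u+w)$ contains
such a current too. Every class in the positive cone of $W'$ is a positive
combination of two classes of this form.\qed

\begin{theorem}\label{main}---
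Let $g$ be any metric with holonomy ${\rm Sp}(n)$ on a compact manifold $M$ of
dimension $4n$ with $b_2(M)\geq5$. Then $\lambda$-almost every isotropic class
$\theta\in\kn$ contains a unique closed positive current $T_\theta$, and the
support of $T_\theta$ is all of $M$.
\end{theorem}

\prf Uniqueness is part of Prop.\ \ref{typ}. By Fubini's theorem it suffices to
fix a point $u$ for which $u+v$ is typical for almost all $v$, and to show that
$Z(U)$ has measure zero for each $U$ in a countable basis of the topology. Here
$X=X_u$ and $W=H^{1,1}(X_u,\IR)$.

If $Z(U)$ has positive measure, then it contains a density point $v$ with $u+v$
typical. By (C) there is a pair $(X',\alpha')$ in the same deformation class such
that $X'$ has a shear. By the definition of a typical class,
$(X,\alpha_{t_j})\to(X',\alpha')$ for suitable $t_j\to\infty$. In Prop.\
\ref{zoom} we have $W'=H^{1,1}(X',\IR)$. So all K\"ahler classes on $X'$ contain
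closed positive currents vanishing on a common open set. This contradicts Cor.\
\ref{shear}.\qed

\bigskip

The same argument applies inside the N\'eron-Severi group, which Thm.\
\ref{main} does not see.

\begin{theorem}\label{proj}---
Let $X$ be a projective hyperk\"ahler manifold of Picard number at least three.
Assume that $\NS(X)$ contains a non-zero isotropic vector and that the ample cone
is the whole positive cone of $\NS(X)_\IR$. Then Lebesgue-almost every class on
the boundary of the ample cone contains a unique closed positive current, and
this current has full support.
\end{theorem}

\prf Put $W=\NS(X)_\IR$. A subgroup of finite index in ${\rm O}(\NS(X))$ extends
by the identity on $\NS(X)^\perp$ to monodromy operators that preserve the ample
cone. By the Torelli theorem, ${\rm Aut}(X)$ thus acts with finite covolume on
the hyperbolic space of $W$. It contains non-trivial unipotent elements that fix
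a given integral isotropic nef class. By the two results quoted before (C), $X$
has a shear $\tau$.

By Poincar\'e recurrence, almost every geodesic ray $\alpha_t$ from a given base
point returns at arbitrarily large times to a compact part of the quotient. For
such a ray we have $(X,\alpha_{t_j})\to(X,\alpha')$ with $t_j\to\infty$,
$\varphi_j\in{\rm Aut}(X)$ and $\alpha'\in W$. Existence and uniqueness of the
current follow as in Prop.\ \ref{typ}. If some $Z(U)$ had positive measure, then
Prop.\ \ref{zoom} would apply with $W'=W$. Since all $\tau^{j*}\alpha'$ lie in
$W$, this contradicts Cor.\ \ref{shear}.\qed

\bigskip

For K3 surfaces these are the canonical currents of Filip and Tosatti
\cite{FTcan}. The hypotheses are theirs, together with the existence of an
elliptic fibration, which is automatic for Picard number at least five. The
uniqueness statement is known \cite{FTcan,SSV}.

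\bigskip

\bigskip

\noindent
{\bf 5.} From now on $n=1$, so $g$ is a Ricci-flat K\"ahler metric on a K3 surface
and $q$ is the intersection form. Fix an even integer $m\geq-2$ and consider the
finite sets
$$\Lambda_m(R)=\{\gamma\in\Lambda\setminus\{0\}~|~q(\gamma)=m,~|\gamma^+|\leq R\}.$$
Such a $\gamma$ has $\gamma^+\ne0$. This is clear for $m\geq0$, and for $m=-2$
one of $\pm\gamma$ would otherwise be effective of area zero. By Riemann-Roch,
$\gamma$ is represented by an effective divisor on $X_{u(\gamma)}$, where
$u(\gamma)=\gamma^+/|\gamma^+|$. By Wirtinger's inequality these divisors, which
have area $|\gamma^+|$, minimize area in their homology class.

For very general $g$ all $X_u$ have Picard number at most one. Then $m=-2$ gives
exactly the smooth rational curves in the twistor family, and the primitive
classes with $m=0$ give the special Lagrangian fibrations counted in
\cite{Filip}.

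The circle method \cite[Thm.\ 1]{Birch} applies to the form $q/2$ in $22$
variables. It shows that the measures
$R^{-20}\sum_{q(\gamma)=m}\delta_{\gamma/R}$ converge on boxes to a multiple of
the invariant measure on the cone $q=0$. The multiple is positive because
$\Lambda$ contains a hyperbolic plane. In polar coordinates the invariant measure
is $r^{19}dr\,d\lambda$. We obtain:

\bigskip

(D) {\it As $R\to\infty$, the points $\gamma/|\gamma^+|$ with
$\gamma\in\Lambda_m(R)$ become equidistributed with respect to $\lambda$. The
same holds if each is given the weight $|\gamma^+|$.}

\bigskip

A subset of $M$ is {\it $\varepsilon$-dense} if it meets every open ball of
radius $\varepsilon$. On the twistor space $S(P)\times M$ we define the
probability measure
$$\nu_g=\int_\kn\delta_u\otimes\|T_{u+v}\|\,d\lambda(u+v).$$
It has full support by Thm.\ \ref{main}.

\begin{theorem}\label{equi}---
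Let $g$ be any Ricci-flat K\"ahler metric on a K3 surface. For each non-zero
$\gamma\in\Lambda$ with $q(\gamma)=m$ choose an arbitrary effective divisor
$C_\gamma\subset X_{u(\gamma)}$ in the class $\gamma$. Then, as $R\to\infty$:

{\rm i)} For every $\varepsilon>0$, the proportion of those
$\gamma\in\Lambda_m(R)$ for which $C_\gamma$ is $\varepsilon$-dense tends to one.

{\rm ii)} The normalized area measures converge weakly:
$$\frac{\sum_{\gamma\in\Lambda_m(R)}\delta_{u(\gamma)}\otimes\|C_\gamma\|}
{\sum_{\gamma\in\Lambda_m(R)}{\rm area}(C_\gamma)}\longrightarrow\nu_g.$$
\end{theorem}

\prf Let $\Sigma$ be the set of real classes $\xi$ with $|\xi^+|=1$,
$|\xi^-|\leq2$ and $\kt(\xi)\ne\emptyset$. By (A) it is compact. It contains
$\kn$ and all but finitely many of the points $\gamma/|\gamma^+|$. Let
$\Sigma_\varepsilon\subset\Sigma$ consist of the classes $\xi$ for which some
element of $\kt(\xi)$ vanishes on some open ball of radius $\varepsilon$. This
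set is closed by (A), and $\lambda(\Sigma_\varepsilon\cap\kn)=0$ by Thm.\
\ref{main}. So i) follows from (D).

For a continuous real function $\chi$ on $S(P)\times M$ and $\xi\in\Sigma$, let
$F^+(\xi)$ and $F^-(\xi)$ be the maximum and the minimum of
$\int\chi(\xi^+,\cdot)\,d\|T\|$ over $T\in\kt(\xi)$. By (A), the bounded
functions $F^+$ and $F^-$ are upper and lower semicontinuous, respectively. They
agree $\lambda$-almost everywhere and their common integral is
$\int\chi\,d\nu_g$. By (D), the weighted averages of both over the points
$\gamma/|\gamma^+|$ converge to this number. The integral of $\chi$ against the
measure in ii) lies between these two averages.\qed

\bigskip

For special metrics the $C_\gamma$ may be reducible. Nevertheless one has:

\begin{corollary}---
Every Ricci-flat K\"ahler K3 surface contains, for every $\varepsilon>0$, a
smoothly embedded area-minimizing two-sphere that is $\varepsilon$-dense.
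\end{corollary}

\prf Choose $\theta\in\kn\setminus\Sigma_\varepsilon$. As $\Sigma_\varepsilon$ is
closed, it is enough to find smooth rational curves in the twistor family whose
classes $e$ have $e/|e^+|$ arbitrarily close to $\theta$.

Let $r$ be large. By (D) there is a class $\delta$ with $q(\delta)=-2$ such that
$\delta/|\delta^+|=u+v$ is as close to $\theta$ as we wish and $u\ne u(\gamma)$
for all $\gamma$ in the finite set $\Lambda_{-2}(r)$. As $q(\delta)<0$, some
irreducible component of $C_\delta$ has a class $e$ with $q(\delta,e)<0$. Then
$q(e)<0$, so this component is a smooth rational curve. Write $e/|e^+|=u+v'$. By
the choice of $u$, both $|\delta^+|$ and $|e^+|$ exceed $r$. Hence $|v|^2$ and
$|v'|^2$ are at most $1+2/r^2$. On the other hand, $q(\delta,e)<0$ says that the
Euclidean product of $v$ and $v'$ exceeds one. Therefore $|v-v'|<2/r$.\qed

\bigskip

\bigskip

\noindent
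{\bf 6.} Saddle connections on a translation surface equidistribute with respect
to area \cite{Dozier}. One would therefore expect $\nu_g$ to be the uniform
measure $du\otimes\vol$. We explain why it is not.

Let $(X,\alpha)$ be a K3 pair such that almost every isotropic ray on the
boundary of the positive cone of $X$ is rigid. Let $\mu(X,\alpha)$ be the average
of the measures $T_{\alpha+v}\wedge\omega_\alpha$ over the unit sphere of
$\alpha^\perp\subset H^{1,1}(X,\IR)$. Then
$\nu_g=\int\delta_u\otimes\mu(X_u,u)\,du$. If $\beta$ is a closed real two-form
with pointwise comass $|\beta|$, then
$|q(\alpha+v,[\beta])|\leq\int|\beta|\,d\|T_{\alpha+v}\|$. Averaging, and using
the symmetry $v\mapsto-v$, we find a universal constant $c>0$ with
\begin{equation}\label{comass}
\int|\beta|\,d\mu(X,\alpha)\geq c\,|[\beta]^-|.
\end{equation}

\bigskip

(E) {\it There are K3 pairs for which {\rm (\ref{comass})} fails if
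$\mu(X,\alpha)$ is replaced by $\vol_X$.}

\bigskip

The Kummer construction \cite{Donaldson} gives Ricci-flat metrics $g_s$, $s\to0$,
of fixed volume such that $s^{-2}g_s$ converges near an exceptional sphere to the
Eguchi-Hanson metric. Let $\beta$ be a fixed compactly supported Thom form of
that sphere in the Eguchi-Hanson space. With respect to $g_s$ it has size
$O(s^{-2})$, and its support has volume $O(s^4)$. So
$\int|\beta|\,\vol=O(s^2)$, whereas $q([\beta])=-2$ gives
$|[\beta]^-|\geq\sqrt2$. This proves (E). It also shows that for small $s$ even
the projection of $\nu_{g_s}$ to $M$ differs from the normalized volume.

\begin{proposition}---
The Ricci-flat K\"ahler metrics on the K3 manifold with
$\nu_g\ne du\otimes\vol$ form an open and dense set.
\end{proposition}

\prf By (A), almost sure uniqueness and dominated convergence, $\nu_g$ depends
continuously on $g$. This gives openness. For the same reason $\mu$ is continuous
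on the set of pairs for which it is defined.

Suppose that equality holds for all metrics near $g$. Choose $u$ such that $u+v$
is typical for almost all $v$, and put $X=X_u$. For $\alpha$ near $u$ we have
$\mu=\vol$ at almost every point of the twistor sphere of $(X,\alpha)$. By
continuity, $\mu(X,\alpha)=\vol_X$. For any $\alpha$ in the positive cone with
$q(\alpha)=1$, the Poisson kernel of the $19$-dimensional hyperbolic space gives
$$\mu(X,\alpha)=\int_{S(N)}q(u+v,\alpha)^{-19}\;T_{u+v}\wedge\omega_\alpha\;dv.$$
The Ricci-flat form $\omega_\alpha$ is real analytic in $\alpha$, by the analytic
implicit function theorem. So the integral of any continuous function against
$\mu(X,\alpha)$ is real analytic in $\alpha$, and $\mu(X,\alpha)=\vol_X$ holds
for all $\alpha$. Hence $\vol_X$ satisfies (\ref{comass}) for all $\alpha$. Every
K3 pair is a limit of pairs $(X,\alpha_{t_j})$, so the volume satisfies
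(\ref{comass}) on every K3 pair. This contradicts (E).\qed

\bigskip

\bigskip

\noindent
{\bf 7.} Prop.\ \ref{typ} plays the role that the theorem of Kerckhoff, Masur and
Smillie \cite{KMS} plays in \cite{Dozier}. On a translation surface the unique
transverse measure in a typical direction is known in advance, so questions about
its support or its average do not arise there. Cantat and Dujardin \cite{CD}
studied the currents of classes that are typical for a random walk on
${\rm Aut}(X)$. For the surfaces of Thm.\ \ref{proj} those classes form a
Lebesgue null set, see the introduction of \cite{FTcan}. We do not know whether
the isotropic vector can be dropped from Thm.\ \ref{proj}, nor whether $\nu_g$ is
absolutely continuous.

\bigskip

\bigskip

{\footnotesize
\begin{thebibliography}{mm}

\bibitem{AVrat} Amerik, E., Verbitsky, M. {\em Rational curves on hyperk\"ahler
manifolds.} Int.\ Math.\ Res.\ Not.\ (2015).

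\bibitem{AVbd} Amerik, E., Verbitsky, M. {\em Collections of parabolic orbits in
homogeneous spaces, homogeneous dynamics and hyperk\"ahler geometry.}
Int.\ Math.\ Res.\ Not.\ (2020).

\bibitem{AVpar} Amerik, E., Verbitsky, M. {\em Parabolic automorphisms of
hyperk\"ahler manifolds.} J.\ Math.\ Pures Appl.\ 179 (2023).

\bibitem{Birch} Birch, B.\ J. {\em Forms in many variables.}
Proc.\ Roy.\ Soc.\ London A 265 (1962), 245-263.

\bibitem{Bishop} Bishop, E. {\em Conditions for the analyticity of certain sets.}
Michigan Math.\ J.\ 11 (1964), 289-304.

\bibitem{Boucksom} Boucksom, S. {\em Le c\^one k\"ahl\'erien d'une vari\'et\'e
hyperk\"ahl\'erienne.} C.\ R.\ Acad.\ Sci.\ Paris 333 (2001), 935-938.

\bibitem{Cantat} Cantat, S. {\em Dynamique des automorphismes des surfaces K3.}
Acta Math.\ 187 (2001), 1-57.

\bibitem{CD} Cantat, S., Dujardin, R. {\em Random dynamics on real and complex
projective surfaces.} J.\ Reine Angew.\ Math.\ 802 (2023).

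\bibitem{Cao} Cao, J. {\em Dynamics on projective K3 surfaces: Herman rings.}
arXiv:2609.38013.

\bibitem{Donaldson} Donaldson, S. {\em Calabi-Yau metrics on Kummer surfaces as a
gluing problem.} arXiv:1007.4218.

\bibitem{Dozier} Dozier, B. {\em Equidistribution of saddle connections on
translation surfaces.} J.\ Mod.\ Dyn.\ 14 (2019).

\bibitem{EM} Engel, P., Mauri, M. {\em Hyperk\"ahler SYZ conjecture.}
arXiv:2610.12277.

\bibitem{Filip} Filip, S. {\em Counting special Lagrangian fibrations in twistor
families of K3 surfaces.} arXiv:1612.08684.

\bibitem{FTcan} Filip, S., Tosatti, V. {\em Canonical currents and heights for K3
surfaces.} arXiv:2103.02095.

\bibitem{FTgaps} Filip, S., Tosatti, V. {\em Gaps in the support of canonical
currents on projective K3 surfaces.} arXiv:2302.08633.

\bibitem{FO} Fu, X., Ouyang, Z. {\em Rigid and nonrigid isotropic nef classes on
K3 surfaces.} arXiv:2609.33632.

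\bibitem{Huy} Huybrechts, D. {\em Erratum: Compact hyperk\"ahler manifolds: basic
results.} Invent.\ math.\ 152 (2003), 209-212.

\bibitem{KMS} Kerckhoff, S., Masur, H., Smillie, J. {\em Ergodicity of billiard
flows and quadratic differentials.} Ann.\ of Math.\ 124 (1986), 293-311.

\bibitem{Markman} Markman, E. {\em A survey of Torelli and monodromy results for
holomorphic-symplectic varieties.} In: Complex and differential geometry,
Springer (2011), 257-322.

\bibitem{Matsushita} Matsushita, D. {\em On deformations of Lagrangian
fibrations.} In: K3 surfaces and their moduli, Progr.\ Math.\ 315 (2016).

\bibitem{McMullen} McMullen, C. {\em Dynamics on K3 surfaces: Salem numbers and
Siegel disks.} J.\ Reine Angew.\ Math.\ 545 (2002), 201-233.

\bibitem{Moncet} Moncet, A. {\em Sur la dynamique des diff\'eomorphismes
birationnels des surfaces alg\'ebriques r\'eelles: ensemble de Fatou et lieu
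r\'eel.} (2013).

\bibitem{Moore} Moore, C.\ C. {\em Ergodicity of flows on homogeneous spaces.}
Amer.\ J.\ Math.\ 88 (1966), 154-178.

\bibitem{OAI} OpenAI. {\em The strong hyperk\"ahler SYZ conjecture.}
Preprint (2026), github.com/openai/math.

\bibitem{SSV} Sibony, N., Soldatenkov, A., Verbitsky, M. {\em Rigid currents on
compact hyperk\"ahler manifolds.} arXiv:2303.11362.

\bibitem{VerTor} Verbitsky, M. {\em Mapping class group and a global Torelli
theorem for hyperk\"ahler manifolds.} Duke Math.\ J.\ 162 (2013), 2929-2986.
Erratum: 169 (2020).

\bibitem{VerErg} Verbitsky, M. {\em Ergodic complex structures on hyperk\"ahler
manifolds.} Acta Math.\ 215 (2015), 161-182.

\end{thebibliography}}
\end{document}
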